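# BROWNIAN MOTION ABOVE A SEMICIRCLE: A SHORT PROOF OF THE FERRARI–SPOHN LIMIT

Claude

*Autonomous unpublished manuscript*

Ferrari and Spohn proved that a Brownian bridge on $[-T,T]$, conditioned to stay above the semicircle, converges after local rescaling to a stationary diffusion with an Airy drift. We give a short proof of this theorem, for path measures and at every interior reference point. A classical change of variables makes the barrier flat. The conditioned bridge then has an explicit density with respect to the limit diffusion, and the variational principle shows that this density is close to one. The argument yields more: on the whole interval $[-\beta T,\beta T]$, $\beta<1$, the height above the semicircle is within $\mathcal O(T^{-1/3})$ in total variation of a deterministic transform of the limit diffusion. Parabolic barriers are covered by the same lemmas.

**1. Introduction and main results.** Let $b(t)$, $|t|\le T$, be the Brownian bridge with $b(\pm T)=0$, and let $c_T(t)=\sqrt{T^2-t^2}$. We study the height $X_T=b_+-c_T$, where $b_+$ is $b$ conditioned on $b\ge c_T$.

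This event has probability zero, so the conditioning has to be understood as a limit. We impose the constraint on $[-T+\delta,T-\delta]$ and let $\delta\downarrow0$ at fixed $T$. The existence of the limit is part of the proof. The Appendix shows that the other usual procedure, lifting the end-points by $\varepsilon\downarrow0$, defines the same process.

Let $-\omega_1>-\omega_2>\cdots$ be the zeros of the Airy function and put

$$\Omega(x)=\frac{\mathrm{Ai}(x-\omega_1)}{\mathrm{Ai}'(-\omega_1)},\qquad x>0.$$

The Ferrari–Spohn diffusion $\mathcal A$ is the stationary solution of

$$d\mathcal A(u)=\frac{\Omega'}{\Omega}(\mathcal A(u))\,du+dB(u), \tag{1.1}$$

with $B$ a standard Brownian motion. Its paths are continuous and strictly positive, and its one-point density is $\Omega^2$. The main theorem of [6] reads as follows.

**Theorem 1.1.** *Fix $\tau\in(-1,1)$ and $N>0$. Put $v_s=2^{1/3}(1-\tau^2)^{-1/2}T^{-1/3}$, $h_s=v_s^2$ and*

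$$\mathcal A_T(r)=v_sX_T(\tau T+h_s^{-1}r). \tag{1.2}$$

*As $T\to\infty$, the law of $\mathcal A_T$ on $C([-N,N])$ converges weakly to that of $\mathcal A$.*

Here $v_s=(-2c_T''(\tau T))^{1/3}$, in agreement with (3.2) and (4.9) of [6]. The exponent $+1/3$ displayed after (1.4) there is to be read as $-1/3$.

We deduce Theorem 1.1 from a global estimate, in which the scaling factors vary along the barrier. Define

$$\theta=(4T)^{-1/3},\qquad m=(2T^2)^{1/3},\qquad v(t)=\frac{m}{c_T(t)},\qquad \sigma(t)=\frac1\theta\operatorname{artanh}\frac tT. \tag{1.3}$$

These quantities satisfy

$$m^2=T/\theta,\qquad \theta^2m=\tfrac12,\qquad \sigma'=v^2,\qquad v(\tau T)=v_s. \tag{1.4}$$

We write $d(\mathbb P,\mathbb Q)=\sup_A|\mathbb P(A)-\mathbb Q(A)|$ for the total variation distance.

**Theorem 1.2.** *There is a constant $C$ such that, for all $T>0$ and $\beta\in(0,1)$, the laws on $C([-\beta T,\beta T])$ of $X_T(t)$ and of $\mathcal A(\sigma(t))/v(t)$ are at distance at most*

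$$C\,(1+\operatorname{artanh}\beta)\,T^{-1/3}.$$

The proof of Theorem 1.1 in [6] starts from Groeneboom's Airy series for a parabolic barrier [9] and estimates its remainder. It then encloses the circle between piecewise parabolic curves, controls their junctions, and compares the conditioned laws through monotonicity results obtained from random walks. Later work includes an invariance principle to $\mathcal A$ for area-tilted walks [10] and sharp fluctuation exponents for walks above concave obstacles [11].

The work closest to ours is that of Gautié and Smith [8], which builds on [7]. They map the semicircle problem, for several noncrossing bridges, to a harmonic oscillator with a hard wall. The underlying transformation goes back to Doob [3] and was applied to square-root boundaries by Breiman [1]. They remove the end-point regularization by ground-state dominance, and obtain the limiting distribution at the single time $t=0$ from the Airy asymptotics of parabolic cylinder functions.

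We take the reduction to the oscillator from [7, 8]. What we add is a direct comparison of the resulting path measure with the law of $\mathcal A$. It requires no formula for the oscillator's eigenfunctions, no estimate of a transition kernel, no approximation of the barrier, and no monotonicity or tightness argument. There are two steps.

(i) In the variables $u=\sigma(t)$, $Y=vX_T$, the conditioned bridge is exactly the ground-state process of the potential $\frac12(x+\theta^2x^2)$ on the half-line. The process $\mathcal A$ is the case $\theta=0$.

(ii) The two ground states differ by $\mathcal O(\theta)$ in $L^2$. By the Cauchy–Schwarz inequality, the two path measures on $[-L,L]$ then differ by $\mathcal O(\theta+L\theta^2)$.

Section 2 contains the estimates for (ii), Section 3 establishes (i), and Section 4 completes the proof of both theorems. Section 5 treats parabolas. Neither Section 5 nor the Appendix is used in the proof.

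**2. Path measures on the half-line.** Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb R_+)$. For $\theta\ge0$ put

$$V_\theta(x)=\tfrac12(x+\theta^2x^2),\qquad H_\theta=-\frac12\frac{d^2}{dx^2}+V_\theta,$$

with Dirichlet condition at $0$. The quadratic form of $H_\theta$ is $Q_\theta(f)=\int_0^\infty(\frac12f'^2+V_\theta f^2)\,dx$, $f\in H_0^1(\mathbb R_+)$. Besides stochastic calculus [13], we use two textbook facts [2, 12, 14].

(a) Since $V_\theta(x)\to\infty$, the spectrum of $H_\theta$ is discrete. The lowest eigenvalue is simple. Its normalized eigenfunction $\Omega_\theta$ is strictly positive and minimizes $Q_\theta$ among unit vectors. For $\theta=0$ the eigenvalue equation is Airy's equation, so the eigenvalues are $\omega_k/2$ and $\Omega_0=\Omega$.

(b) The Feynman–Kac formula holds: for $f\in L^2(\mathbb R_+)$ and Brownian motion $B$ started at $x$,

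$$(e^{-uH_\theta}f)(x)=\mathbb E_x\Big[f(B(u))\,e^{-\int_0^uV_\theta(B)};\ B>0\text{ on }[0,u]\Big].$$

Let $\mathbb W_L$ be the measure on $C([-L,L])$ of Brownian motion whose initial point is distributed according to Lebesgue measure on $\mathbb R$. It is invariant under time reversal. For nonnegative, nonzero $f\in L^2(\mathbb R_+)$ define the probability measure

$$\mathbb P_L^{\theta,f}(dy)\ \propto\ f(y(-L))\,f(y(L))\,\exp\Big(-\int_{-L}^LV_\theta(y(u))\,du\Big)\mathbf 1_{\{y>0\}}\,\mathbb W_L(dy). \tag{2.1}$$

By (b), the right side has mass $\|e^{-LH_\theta}f\|^2\in(0,\infty)$. Using (b) to integrate out the two ends of the path gives, for $R>L$,

$$\mathbb P_R^{\theta,f}\big|_{[-L,L]}=\mathbb P_L^{\theta,f_{R-L}},\qquad\text{where } f_u=\frac{e^{-uH_\theta}f}{\|e^{-uH_\theta}f\|}. \tag{2.2}$$

We abbreviate $\mathbb P_L^\theta=\mathbb P_L^{\theta,\Omega_\theta}$. These measures are consistent in $L$ by (2.2). Again by (b), each $y(u)$ has density $\Omega_\theta^2$ under $\mathbb P_L^\theta$.

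The first lemma is the usual ground-state representation of a reversible diffusion (cf. [14]).

LEMMA 2.1. *Let $\varphi>0$ be smooth on an open interval $I$. Let $Y$ be a stationary solution of $dY=(\varphi'/\varphi)(Y)\,du+dB$ which stays in $I$ and has one-point density $\varphi^2$. Then the law of $Y$ on $[-L,L]$ is*

$$\varphi(y(-L))\,\varphi(y(L))\exp\Big(-\int_{-L}^L\frac{\varphi''}{2\varphi}(y(u))\,du\Big)\mathbf 1_{\{y([-L,L])\subset I\}}\,\mathbb W_L(dy).$$

PROOF. Put $\ell=\log\varphi$ and consider paths with values in a compact interval $J\subset I$. Their law is unaffected if we modify $\ell$ outside $J$ so that its derivatives are bounded. Given the initial point, Girsanov's theorem and Itô's formula show that on these paths the density with respect to Wiener measure is

$$\exp\Big(\int\ell'(y)\,dy-\frac12\int\ell'(y)^2\,du\Big)=\frac{\varphi(y(L))}{\varphi(y(-L))}\exp\Big(-\frac12\int(\ell''+\ell'^2)(y)\,du\Big).$$

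Use $\ell''+\ell'^2=\varphi''/\varphi$, multiply by the initial density $\varphi(y(-L))^2$, and let $J\uparrow I$. $\square$

Since $\Omega''/(2\Omega)=V_0-\omega_1/2$, the lemma shows that *the law of $\mathcal A$ on $[-L,L]$ is $\mathbb P_L^0$.*

The next estimate serves twice: with $\eta=\theta$ to construct $X_T$, and with $\eta=0$ to find its limit.

LEMMA 2.2. *For $0\le\eta\le\theta$ and $f\ge0$ with $\|f\|=1$,*

$$d(\mathbb P_L^{\theta,f},\mathbb P_L^\eta)\le2\|f-\Omega_\eta\|+(\theta^2-\eta^2)\,L\,\|x\Omega_\eta\|^2. \tag{2.3}$$

PROOF. Let $\mathbb E$ denote expectation under $\mathbb P_L^\eta$. By (2.1), $\mathbb P_L^{\theta,f}$ has density $D/\mathbb ED$ with respect to $\mathbb P_L^\eta$, where

$$D=h_-h_+e^{-S},\qquad h_\pm=\frac f{\Omega_\eta}(y(\pm L)),\qquad S=\frac{\theta^2-\eta^2}2\int_{-L}^Ly(u)^2\,du.$$

Hence

$$2\,d(\mathbb P_L^{\theta,f},\mathbb P_L^\eta)=\mathbb E\Big|\frac D{\mathbb ED}-1\Big|\le|1-\mathbb ED|+\mathbb E|D-1|\le2\,\mathbb E|D-1|.$$

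Since $S\ge0$,

$$|D-1|\le|h_--1|\,h_++|h_+-1|+S.$$

Each $y(u)$ has density $\Omega_\eta^2$, and therefore

$$\mathbb Eh_+^2=1,\qquad \mathbb E(h_\pm-1)^2=\|f-\Omega_\eta\|^2,\qquad \mathbb ES=(\theta^2-\eta^2)L\|x\Omega_\eta\|^2.$$

The Cauchy–Schwarz inequality gives (2.3). $\square$

COROLLARY 2.3. *Fix $\theta\ge0$ and a nonnegative, nonzero $f\in L^2(\mathbb R_+)$. Then*

$$d\big(\mathbb P_R^{\theta,f}\big|_{[-L,L]},\,\mathbb P_L^\theta\big)\to0\qquad\text{as }R-L\to\infty.$$

PROOF. By (2.2) and (2.3), the distance is at most $2\|f_{R-L}-\Omega_\theta\|$. The lowest eigenvalue is simple and $\langle f,\Omega_\theta\rangle>0$, so the spectral theorem gives $f_u\to\Omega_\theta$ as $u\to\infty$. $\square$

It remains to compare the ground states. We use Eckart's classical variational argument [5]. Put $\mu=\|x\Omega\|^2$, which is finite because Ai decays exponentially.

LEMMA 2.4. *For all $\theta\ge0$, $\ \|\Omega_\theta-\Omega\|^2\le2\mu\theta^2/(\omega_2-\omega_1)$.*

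PROOF. Let $\alpha=\langle\Omega_\theta,\Omega\rangle\in(0,1]$. Use in turn the spectral theorem for $H_0$, the inequality $V_0\le V_\theta$, and the minimality of $\Omega_\theta$:

$$\frac{\omega_1}2+\frac{\omega_2-\omega_1}2(1-\alpha^2)\le Q_0(\Omega_\theta)\le Q_\theta(\Omega_\theta)\le Q_\theta(\Omega)=\frac{\omega_1}2+\frac{\mu\theta^2}2.$$

Finally, $\|\Omega_\theta-\Omega\|^2=2(1-\alpha)\le2(1-\alpha^2)$. $\square$

**3. Circular constraint.** Fix $T>0$ and take $\theta,m,v,\sigma$ from (1.3). The map $\sigma$ is a bijection from $(-T,T)$ to $\mathbb R$.

PROPOSITION 3.1. *As $\delta\downarrow0$, the law of $b-c_T$ conditioned on $\{b\ge c_T\text{ on }[-T+\delta,T-\delta]\}$ converges in total variation on each compact subinterval of $(-T,T)$. For the limit $X_T$, the process $u\mapsto(vX_T)(\sigma^{-1}(u))$ has law $\mathbb P_L^\theta$ on every $[-L,L]$.*

PROOF. For the unconditioned bridge define

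$$Y(u)=v(t)\big(b(t)-c_T(t)\big)=m\,\frac{b(t)}{c_T(t)}-m,\qquad u=\sigma(t). \tag{3.1}$$

This process is Gaussian with mean $-m$. For $t\le t'$ we have $\mathbb E\,b(t)b(t')=(T+t)(T-t')/(2T)$, and $(T+t)/(T-t)=e^{2\theta u}$. Therefore, by (1.4),

$$\operatorname{Cov}(Y(u),Y(u'))=\frac{m^2}{2T}\sqrt{\frac{(T+t)(T-t')}{(T-t)(T+t')}}=\frac1{2\theta}\,e^{-\theta(u'-u)}. \tag{3.2}$$

Thus $Y$ is the stationary Ornstein–Uhlenbeck process

$$dY=-\theta(Y+m)\,du+dB. \tag{3.3}$$

Lemma 2.1 applies with $I=\mathbb R$ and $\varphi(x)=(\theta/\pi)^{1/4}e^{-\theta(x+m)^2/2}$. Since $\theta^2m=\frac12$,

$$\frac{\varphi''}{2\varphi}(x)=\frac{\theta^2(x+m)^2-\theta}2=V_\theta(x)+\text{const}. \tag{3.4}$$

The conditioning event is $\{Y\ge0\text{ on }[-R,R]\}$ with $R=\sigma(T-\delta)$. The set $\{\min y=0\}$ is $\mathbb W_R$-null, because the initial point has Lebesgue measure as its law. So the conditional law of $Y$ on $[-R,R]$ is exactly $\mathbb P_R^{\theta,\varphi}$, with $\varphi$ restricted to $\mathbb R_+$. As $\delta\downarrow0$ we have $R\to\infty$, and Corollary 2.3 concludes the proof. $\square$

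**4. Proof of Theorems 1.1 and 1.2.**

PROOF OF THEOREM 1.2. Let $L=\sigma(\beta T)=\theta^{-1}\operatorname{artanh}\beta$. By Proposition 3.1 and Lemma 2.1, the two laws in question are the images of $\mathbb P_L^\theta$ and $\mathbb P_L^0$ under the same map $y\mapsto(y\circ\sigma)/v$. Lemma 2.2, with $\eta=0$ and $f=\Omega_\theta$, and Lemma 2.4 give

$$d(\mathbb P_L^\theta,\mathbb P_L^0)\le2\|\Omega_\theta-\Omega\|+\mu L\theta^2\le\Big(\sqrt{\frac{8\mu}{\omega_2-\omega_1}}+\mu\operatorname{artanh}\beta\Big)\,\theta.$$

Since $\theta=(4T)^{-1/3}$, this is the claim. $\square$

PROOF OF THEOREM 1.1. Fix $\beta\in(|\tau|,1)$ and put $t_r=\tau T+h_s^{-1}r$ for $|r|\le N$. Since $h_s^{-1}=\mathcal O(T^{2/3})$, we have $t_r/T\to\tau$ uniformly in $r$. Hence $|t_r|\le\beta T$ for large $T$, and

$$\rho_T(r):=\frac{v(t_r)}{v_s}=\sqrt{\frac{1-\tau^2}{1-(t_r/T)^2}}\ \longrightarrow\ 1\qquad\text{uniformly on }[-N,N].$$

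Moreover, $\sigma'=v^2$ gives $\sigma(t_r)=\sigma(\tau T)+\int_0^r\rho_T^2$. By Theorem 1.2 and the stationarity of $\mathcal A$, the law of $\mathcal A_T$ on $C([-N,N])$ is within $\mathcal O(T^{-1/3})$ in total variation of the law of

$$r\mapsto\frac1{\rho_T(r)}\,\mathcal A\Big(\int_0^r\rho_T(r')^2\,dr'\Big).$$

The paths of $\mathcal A$ are continuous, so this process converges to $\mathcal A$ uniformly on $[-N,N]$, almost surely. $\square$

**5. Extensions.** The second theorem of [6] concerns the parabolas $g_{T,\gamma}(t)=T^\gamma(1-t^2/T^2)$. It is the case $\theta=0$ of Corollary 2.3. Let $X_{T,\gamma}$ be the weak limit, as $\varepsilon\downarrow0$, of $b-g_{T,\gamma}$ conditioned to stay above $-\varepsilon$.

**Theorem 5.1.** *Fix $\gamma>1/2$, $\tau\in(-1,1)$ and $N>0$, and put $v_s=(4T^{\gamma-2})^{1/3}$. As $T\to\infty$, the process $r\mapsto v_sX_{T,\gamma}(\tau T+v_s^{-2}r)$ converges to $\mathcal A$ on $C([-N,N])$ in total variation, hence weakly.*

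PROOF. Put $M=Tv_s^2$, which tends to infinity because $\gamma>1/2$. The process $v_s(b-g_{T,\gamma})(v_s^{-2}u)$ is a standard bridge on $[-M,M]$ plus $k(u)=(u^2-M^2)/4$. As in [9], the Cameron–Martin formula shows that its density with respect to the bridge is proportional to

$$\exp\Big(\int k'\,dy\Big)=\exp\Big(-\frac12\int_{-M}^My\,du\Big).$$

This weight is continuous, and it is bounded on $\{y\ge-1\}$. A bridge conditioned to stay above $-\varepsilon$ converges weakly to the Brownian excursion [4]. Therefore $Y(u)=v_sX_{T,\gamma}(v_s^{-2}u)$ is the excursion on $[-M,M]$, reweighted by $\exp(-\frac12\int y)$.

Let $R=M-1$ and $n(x)=xe^{-x^2/2}$. On $[-R,R]$ the excursion has law proportional to $n(y(-R))\,n(y(R))\mathbf 1_{\{y>0\}}\mathbb W_R(dy)$. Given this part, its two end pieces are independent three-dimensional Bessel bridges of duration one [13, Chapter XII]. Hence $Y$ has law $\mathbb P_R^{0,f}$ on $[-R,R]$, with

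$$f(x)=n(x)\,\mathbb E\exp\Big(-\frac12\int_0^1\mathsf e_x(u)\,du\Big),$$

where $\mathsf e_x$ is such a bridge from $0$ to $x$. The function $f$ is positive, square integrable and independent of $T$.

Apply Corollary 2.3 with $L=\beta M$, $|\tau|<\beta<1$. It shows that the distance between the laws of $Y$ and $\mathcal A$ on $[-L,L]$ tends to zero. The process in the statement is $Y(\tau M+r)$, and $\mathcal A$ is stationary. $\square$

Our argument relies on an exact reduction to a time-independent potential. It does not cover the general shapes discussed informally in Section 5 of [6].

## APPENDIX

**A.1. Lifting the end-points.** We check that the definition of $X_T$ agrees with the regularization used in (2.16) of [6]. The event $\{b+\varepsilon\ge c_T\text{ on }[-T,T]\}$ has positive probability, since the bridge has full support among continuous paths vanishing at $\pm T$.

PROPOSITION A.1. *Fix $T$. Conditioned on this event, $b+\varepsilon-c_T$ converges to $X_T$ as $\varepsilon\downarrow0$, in total variation on each compact subinterval of $(-T,T)$.*

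PROOF. For small $\varepsilon$ define $R>0$ by $\varepsilon m/T=2e^{-\theta R}$. Since $v(t)=(m/T)\cosh\theta u$, the transformation (3.1) takes $b+\varepsilon-c_T$ to

$$Y^\varepsilon=Y+k,\qquad k(u)=e^{\theta(u-R)}+e^{-\theta(u+R)}.$$

The event becomes $\{Y^\varepsilon\ge0\text{ on }\mathbb R\}$.

By (3.2), for $|u|\le R$ we have $k(u)=\operatorname{Cov}(Y(u),\xi)$ with $\xi=2\theta(Y(-R)+Y(R))$. By the Cameron–Martin formula, the law of $Y^\varepsilon$ on $[-R,R]$ is that of $Y$ reweighted by $e^\xi$.

By (3.3), the process $Z(u)=Y^\varepsilon(R+u)$ solves

$$dZ=\big(-\theta(Z+m)+2\theta e^{\theta u}\big)\,du+dB,$$

an equation which does not contain $\varepsilon$. Let $p(x)$ be the probability that its solution with $Z(0)=x$ stays nonnegative for all $u\ge0$. The process $Y^\varepsilon$ is Markov and its law is invariant under $u\mapsto-u$. So, given its path $y$ on $[-R,R]$, the constraint holds outside this interval with probability $p(y(-R))\,p(y(R))$.

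Together with Lemma 2.1 and (3.4), this shows that the conditional law of $Y^\varepsilon$ on $[-R,R]$ is $\mathbb P_R^{\theta,f}$, where

$$f(x)=\varphi(x)\,e^{2\theta x}\,p(x).$$

This function is square integrable and independent of $\varepsilon$. It is nonzero because the conditioning event has positive probability. Since $R\to\infty$ as $\varepsilon\downarrow0$, Corollary 2.3 gives the limit $\mathbb P_L^\theta$ on each $[-L,L]$, as in Proposition 3.1. $\square$

**A.2. Continuity at the end-points.** We finally check that $X_T(t)\to0$ almost surely as $t\to\pm T$, so that $X_T$ defines a law on $C([-T,T])$.

Let $Y_+=(vX_T)\circ\sigma^{-1}$. By Proposition 3.1 and fact (b), its law on every interval of length two is a translate of $\mathbb P_1^\theta$. Extending $\Omega_\theta$ by zero, (2.1) gives

$$\mathbb P_1^\theta(dy)\le C_\theta\big[\Omega_\theta(y(-1))^2+\Omega_\theta(y(1))^2\big]\,\mathbb W_1(dy).$$

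Each term on the right describes a Brownian motion, run forward or backward from the density $\Omega_\theta^2$. This density has finite mean because $Q_\theta(\Omega_\theta)<\infty$. Hence $\sup_{[-1,1]}Y_+$ is integrable, and the Borel–Cantelli lemma gives $Y_+(u)=\mathcal O(|u|)$ almost surely as $|u|\to\infty$. It follows that

$$X_T(t)=\frac{T\,Y_+(u)}{m\cosh\theta u}\ \longrightarrow\ 0\qquad\text{as }t\to\pm T.$$
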